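\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf A prime, non-primitive C*-algebra from the bilateral shift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\it One unitary and uncountably many orthogonal projections give a short
proof of Weaver's theorem that a prime C*-algebra need not be primitive.}
\end{quote}

Call a C*-algebra {\it prime} when no two of its nonzero ideals have zero
intersection, and {\it primitive} when one of its irreducible representations
is faithful. Ideals are always closed and two-sided.

Primitivity implies primeness, and by a theorem of Dixmier \cite{D} the two
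are equivalent for separable algebras. Weaver \cite{W} used a transfinite
construction to show that they differ in general. Further examples are due to
Crabb \cite{C}, Katsura \cite{K1,K2}, and Abrams and Tomforde \cite{AT}. The
proofs in \cite{AT,K2} rest on the ideal theory of graph algebras, including
the Cuntz--Krieger uniqueness theorem. The simplest direct proof I know is
Katsura's in \cite[Section 3]{K1} (I have not had access to the text of
\cite{C}). It assembles an AF-algebra from matrix algebras indexed by the
finite subsets of an uncountable set and works out how they multiply. It then
uses the description of ideals in an inductive limit, together with a
minimality argument, to show that every nonzero ideal contains one of them.
The proof below needs no structure theory of ideals and no transfinite
induction.

Here is the idea. Colour the integers with real numbers. Each colouring gives
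a family of operators on $l^2(\Z)$, namely the shift and the projections onto
the colour classes, and $\A$ is generated by these operators for all colourings
at once. A finite block of colours suffices to witness that an element of $\A$
is nonzero. Two such blocks can be written side by side, and this makes $\A$
prime. On the other hand, in any representation a vector and its countably
many shifts detect only countably many colours, so no cyclic representation
is faithful.

The strategy of ruling out all faithful cyclic representations by counting
orthogonal projections is Weaver's, and the form it takes here is closest to
\cite{K1}. Both papers also use a previously unused symbol in proving
primeness. What I believe to be new is the choice of algebra. Weaver's
uncountable family of partial isometries, which has to be selected with care,
is replaced by the powers of a single unitary.

\section{The algebra}

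Let $X$ be the set of all two-sided sequences $x:\Z\to\R$, with the product
topology obtained from the {\it discrete} topology on $\R$. Thus a basic
neighbourhood of $y$ consists of the sequences that agree with $y$ on
$\{-m,\ldots,m\}$. Let $(e_i)$ be the standard basis of $l^2(\Z)$ and let $S$
be the bilateral shift, $Se_i=e_{i+1}$.

The bounded functions from $X$ to $B(l^2(\Z))$ form a C*-algebra under
pointwise operations and the supremum norm. Define elements $U$ and $P_r$
($r\in\R$) of this algebra by
\[
U(x)=S,\qquad
P_r(x)e_i=\begin{cases} e_i&\text{if } x(i)=r,\\ 0&\text{otherwise,}\end{cases}
\]
and let $\A$ be the C*-subalgebra they generate. Clearly $U$ is unitary and
the $P_r$ are nonzero, mutually orthogonal projections. We need three
observations.

\medskip
\noindent (i) {\it The elements $DU^n$, where $n\in\Z$ and $D$ is a finite
(possibly empty) product of projections $U^kP_rU^{-k}$, span a dense subspace
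of $\A$. Each such $D$ commutes with every $P_s$.}

Indeed, any word in $U$, $U^{-1}$ and the $P_r$ takes this form once the powers
of $U$ are moved to the right, using $U^kP_r=(U^kP_rU^{-k})U^k$. The operators
$D(x)$ and $P_s(x)$ commute because both are diagonal.

\medskip
\noindent (ii) {\it For $A\in\A$, each matrix entry
$\langle A(x)e_j,e_i\rangle$ is a continuous function of $x$.}

The $i$th diagonal entry of $(U^kP_rU^{-k})(x)$ depends only on $x(i-k)$. So
each entry of $(DU^n)(x)$ depends on only finitely many terms of $x$, and is
continuous. By (i), the general case follows on taking linear combinations and
uniform limits.

\medskip
\noindent (iii) {\it If $x'(i)=x(i-1)$ for all $i$, then $A(x')=SA(x)S^*$ for
every $A\in\A$.}

Both sides are $*$-homomorphisms in $A$, and they agree on the generators.

\medskip
Readers familiar with topological dynamics will recognize $\A$ as the crossed
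product of the full shift over the one-point compactification of the discrete
set $\R$, written in its standard orbit representations (see \cite{T}).
Lemma 1 below is thus an instance of the known fact that topologically free,
topologically transitive systems have prime C*-algebras
\cite[Theorem 10.3]{K2}. We use neither this identification nor that fact.
Also, $\R$ could be replaced throughout by any uncountable set with a
distinguished element $0$.

\section{Proof of the theorem}

\begin{lemma}
Any two nonzero ideals $\I$ and $\J$ of $\A$ have a nonzero element in common.
\end{lemma}

\begin{proof}
Take nonzero elements $A\in\I$ and $B\in\J$. For some $y\in X$ the matrix of
$A(y)$ has a nonzero entry. By (ii) there is an $m$ such that $A(x)\neq0$
whenever $x$ agrees with $y$ on $\{-m,\ldots,m\}$. By (iii) it follows that
$A(x)\neq0$ whenever the block $a=(y(-m),\ldots,y(m))$ occurs anywhere in $x$
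as a run of consecutive terms. In the same way there is a finite block $b$ such
that $B(x)\neq0$ whenever $b$ occurs in $x$.

Choose $r\neq0$ appearing in neither $a$ nor $b$, and form the concatenation
\[
x=(\ldots,0,0,\;a,\;r,\;b,\;0,0,\ldots),
\]
with $r$ in position $0$. Then $A(x)\neq0$, $B(x)\neq0$, and $P_r(x)$ is the
rank one projection onto the span of $e_0$. Pick $j$ with $A(x)e_j\neq0$, and
$k,l$ with $\langle B(x)e_l,e_k\rangle\neq0$. The element
$C=AU^jP_rU^{-k}B$ lies in $\I\cap\J$, and
\[
C(x)e_l=\langle B(x)e_l,e_k\rangle\,A(x)e_j\neq0.\qedhere
\]
\end{proof}

\begin{lemma}
If $\pi$ is a cyclic representation of $\A$, then $\pi(P_r)=0$ for all but
countably many $r\in\R$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cyclic vector. The projections $\pi(P_r)$ are mutually
orthogonal, so for each $n\in\Z$ Bessel's inequality gives
\[
\sum_{r\in\R}\|\pi(P_r)\pi(U^n)\xi\|^2\leq\|\xi\|^2 .
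\]
Each of these countably many sums has only countably many nonzero terms. Hence
every $r$ outside some countable set satisfies $\pi(P_rU^n)\xi=0$ for all $n$.
For such an $r$ and any $DU^n$ as in (i),
\[
\pi(P_r)\,\pi(DU^n)\xi=\pi(D)\,\pi(P_rU^n)\xi=0 .
\]
The vectors $\pi(DU^n)\xi$ have dense span, by (i) and cyclicity, so
$\pi(P_r)=0$.
\end{proof}

\begin{theorem}
$\A$ is a unital, non-separable, prime C*-algebra with no faithful cyclic
representation. In particular, it is not primitive.
\end{theorem}

\begin{proof}
The unit is $U^*U$, and $\A$ is non-separable because $\|P_r-P_s\|=1$ for
$r\neq s$. Primeness is Lemma 1. As $\R$ is uncountable, Lemma 2 puts a nonzero
projection $P_r$ in the kernel of each cyclic representation, and irreducible
representations are cyclic.
\end{proof}

The other forms of the result in \cite{W} follow at once. Applied to GNS
representations, Lemma 2 shows that each state of $\A$ annihilates a nonzero
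ideal. For a nonunital example, take the ideal $\A_0$ generated by the $P_r$
with $r\neq0$. It is prime because its ideals are ideals of $\A$. Its cyclic
representations extend to cyclic representations of $\A$, so by Lemma 2 none
is faithful. Finally, its elements vanish at the zero sequence, so a unit for
$\A_0$ would be a central projection of $\A$ other than $0$ and $1$, contrary
to Lemma 1.

\end{document}
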